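# A one-inequality proof of the Spitzer–Starr gap bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spitzer and Starr sharpened Nachtergaele's martingale bound on the spectral gap of a frustration-free quantum spin chain. We prove their theorem, with both of its constants, from a single weighted Cauchy–Schwarz inequality. Changing one weight extends the argument to overlapping blocks, where it improves the usual martingale constant.

## 1. The theorem and previous work

All projections are orthogonal. Consider a chain with a copy of $\mathbb C^d$ at each site and a nonzero, translation-invariant, nearest-neighbour interaction $h(x,x+1)\ge0$. Put
$$H(a,b)=\sum_{x=a}^{b-1}h(x,x+1).$$
The chain is assumed frustration free: $\mathcal G(a,b)=\ker H(a,b)$ is nonzero for every interval. Let $G(a,b)$ be the projection onto $\mathcal G(a,b)$, with $G(a,b)=1$ if $b\le a$. Operators are extended to larger intervals by the identity. Since $h\geq 0$, enlarging an interval decreases its ground state projection.

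Let $\gamma_L$ be the smallest spectral gap of $H(1,2),\dots,H(1,L)$. Thus
$$H(a,b)\ge\gamma_L\,(1-G(a,b))\quad\text{if $[a,b]$ has at most $L$ sites.}\tag{1}$$

For $m,n\ge1$, let $\varepsilon(m,n)$ be the supremum of $\langle\psi,G(0,n)\psi\rangle$ over unit vectors $\psi\in\mathcal G(-m,0)\cap\mathcal G(-m,n)^\perp$, or $0$ if there are none. Equivalently,
$$\varepsilon(m,n)=\bigl\|G(0,n)\bigl(G(-m,0)-G(-m,n)\bigr)\bigr\|^2.\tag{2}$$
Set $\varepsilon_{m,n}=\sup_{m'\ge m}\varepsilon(m',n)$.

**Theorem** (Spitzer–Starr [1, Theorem 2.1]). *Let $m,n\ge1$ and suppose that $\varepsilon=\varepsilon_{m,n}<1/2$. For $N\ge2$ and $\psi\in\mathcal G(1,N)^\perp$, put*
$$\psi_1=(1-G(1,N-n))\psi,\qquad\psi_2=G(1,N-n)\psi.$$
*Then*
$$\langle\psi,H(1,N)\psi\rangle\ge\gamma_{m+n}\bigl(\alpha\|\psi_1\|^2+\beta\|\psi_2\|^2\bigr),$$
*where $\alpha=(\sqrt{1-\varepsilon}-\sqrt\varepsilon)^2$ and $\beta=\sqrt{1-\varepsilon}\,(\sqrt{1-\varepsilon}-\sqrt\varepsilon)$.*

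The statement in [1] also assumes $n\ge m$, which we do not need.

**Previous work.** The martingale method for quantum spin systems is due to Nachtergaele [2], following Lu and Yau [3]. Later formulations appear in [4] and, with a short proof, in [5, Theorem 2.4]. In the present setting that argument gives the constant $(1-\sqrt{2\varepsilon})^2$. This is smaller than $\alpha$ for $0<\varepsilon<1/2$.

Spitzer and Starr obtained $\alpha$, together with the larger boundary coefficient $\beta$. They showed that $\alpha$ gives the exact gap of the spin-$1/2$ XXZ ferromagnet. Theirs is the only earlier proof of the full theorem that I know. The criteria in [6, 7], and the recent refinement and simplification of [6] in [8], have different hypotheses and conclusions.

**What is new.** The contribution is the proof in Section 2. It obtains $\alpha$ and $\beta$ together from one application of Cauchy–Schwarz, with weights $\sqrt\varepsilon$ and $\sqrt{1-\varepsilon}$. There is no cross term to estimate and no parameter to optimize, and no result from the literature is used. Section 3 compares it with the earlier proofs. Section 4, which is not needed for the theorem, treats overlapping blocks.

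## 2. The proof

Write $s=\sqrt\varepsilon$ and $c=\sqrt{1-\varepsilon}$. Then
$$0\le s<c,\qquad s^2+c^2=1,\qquad\alpha=(c-s)^2,\qquad\beta=c(c-s).$$

**Lemma.** *Let $P,E,F$ be projections such that $EF=0$, $P$ commutes with $E+F$, and $\|PE\|\le s$. Then*
$$1-P\ge(c-s)(cE-sF).\tag{3}$$

*Proof.* If $s=0$, then $PE=0$ and so $1-P\ge E$. Let $s>0$. All three projections commute with the projection $E+F$, and on its kernel (3) reads $1-P\ge0$. So we may assume $E+F=1$.

Put $D=sE+cF$. A unit vector $\phi$ in the range of $P$ satisfies $\|E\phi\|\le\|EP\|\le s$. Since $1/s>1/c$,
$$\langle\phi,D^{-1}\phi\rangle=\frac{\|E\phi\|^2}{s}+\frac{1-\|E\phi\|^2}{c}\le\frac{s^2}{s}+\frac{c^2}{c}=s+c.\tag{4}$$
Given a vector $v$ with $Pv\ne0$, take $\phi=Pv/\|Pv\|$. By Cauchy–Schwarz,
$$\|Pv\|^2=|\langle D^{-1/2}\phi,D^{1/2}v\rangle|^2\le(s+c)\langle v,Dv\rangle.$$
Hence $1-P\ge1-(s+c)D=(c^2-sc)E+(s^2-sc)F$, which is (3). ∎

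*Proof of the Theorem.* If $N\le m+n$, the claim follows from (1), because $\alpha,\beta\le1$. Otherwise, step back from $N$ in steps of $n$ to obtain
$$1=x_0<x_1<\dots<x_K=N,\qquad m<x_1\le m+n,\qquad x_k-x_{k-1}=n\quad(k\ge2).$$
Put $G_k=G(1,x_k)$, so that $1=G_0\ge G_1\ge\dots\ge G_K$. Put $E_0=0$ and, for $1\le k\le K$,
$$E_k=G_{k-1}-G_k,\qquad P_k=G(x_{k-1},x_k).$$
The $E_k$ are mutually orthogonal projections. The Lemma applies to $(P,E,F)=(P_k,E_k,E_{k-1})$:

- For $k=1$, this holds because $P_1=1-E_1$.
- For $k\ge2$, equation (2) gives $\|P_kE_k\|^2=\varepsilon(x_{k-1}-1,n)\le s^2$, since $x_{k-1}>m$. Moreover, $P_k$ commutes with $G_{k-2}$ because they act on disjoint sites, and with $G_k$ because $G_k\le P_k$. So it commutes with $G_{k-2}-G_k=E_k+E_{k-1}$.

The blocks $[x_{k-1},x_k]$ partition the bonds of $[1,N]$, and each has at most $m+n$ sites. By (1) and (3),
$$
\begin{aligned}
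\frac{H(1,N)}{\gamma_{m+n}}\ \ge\ \sum_{k=1}^K(1-P_k)\ &\ge\ (c-s)\sum_{k=1}^K(cE_k-sE_{k-1})\\
&=\ \alpha\,(1-G_{K-1})+\beta\,(G_{K-1}-G_K).
\end{aligned}
$$
Since $G_{K-1}=G(1,N-n)$ and $G_K\psi=0$, taking the expectation in $\psi$ proves the theorem. ∎

## 3. Comparison with earlier proofs

The projections $E_k$ and their commutation properties come from [2]. For the last block, (3) is an operator form of the estimate behind the induction step in [1], and our sum is that induction unrolled. The simplification is in the proof of this estimate, which occupies most of the original argument.

Spitzer and Starr bound $\|(1-P)\psi\|$ from below by pairing with the trial vector $(1-P)E\psi$. This leads to four further steps:

1. A cross term is bounded by a second auxiliary inequality, in terms of the state-dependent number $\eta=\|PE\psi\|^2/\|E\psi\|^2$.
2. The resulting lower bound is a difference, so a case distinction on $\psi$ is needed before it can be squared.
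3. A quadratic form depending on $\eta,\alpha,\beta$ is tested for positivity for every $\eta\in[0,\varepsilon]$.
4. The resulting constraints are solved for the best $\alpha$ and $\beta$.

We instead bound $\|P\psi\|$ from above, applying the hypothesis on the range of $P$ rather than on the range of $E$. Every term in that bound is nonnegative, and the single line (4) replaces all four steps. Even the standard proof of the weaker bound, as given in [5], uses two weighted Cauchy–Schwarz estimates and a two-parameter optimization.

The weights are determined by an equality case. In $\mathbb C^2$, let $E,F$ be the coordinate projections and let $P$ project onto $\phi=(s,c)$. We want equality in Cauchy–Schwarz for $v=(1,1)$, which models an excitation spread evenly over the blocks. This requires $Dv$ to be proportional to $\phi$, which gives $D=\operatorname{diag}(s,c)$ up to a factor.

When $E+F=1$, the Lemma is equivalent to $\|P+(c^2-s^2)E\|\le c(c+s)$. This can also be derived from the classical normal form for two projections [9], so I do not claim the inequality itself as new. The proof above does not need that theory.

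## 4. Overlapping blocks

In the general martingale method, each block may meet the preceding $\ell-1$ blocks. The standard constant is then $(1-\sqrt{\ell\varepsilon})^2$ [2, 4, 5]; our $\varepsilon$ is the square of the parameter used there. Changing one weight in the proof above gives a larger constant.

**Proposition.** *Let $1=G_0\ge G_1\ge\dots\ge G_K$ and $P_1,\dots,P_K$ be projections. Put $G_j=1$ for $j<0$ and $E_j=G_{j-1}-G_j$. Let $\ell\ge2$ be an integer and let $0<\varepsilon<1/\ell$. Suppose that each $P_k$ commutes with $G_{k-\ell}-G_k$ and satisfies $\|P_kE_k\|^2\le\varepsilon$. Then*
$$\sum_{k=1}^K(1-P_k)\ge\Bigl(\sqrt{1-\varepsilon}-\sqrt{(\ell-1)\varepsilon}\Bigr)^2(1-G_K),$$
*and this constant is strictly larger than $(1-\sqrt{\ell\varepsilon})^2$.*

*Proof.* Put $s=\sqrt\varepsilon$, $c=\sqrt{1-\varepsilon}$ and $t=\sqrt{\ell-1}$, so that $ts<c$. Let $F_k=E_{k-1}+\dots+E_{k-\ell+1}$. Then $P_k$ commutes with $E_k+F_k=G_{k-\ell}-G_k$.

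On the range of this projection, repeat the proof of the Lemma with $D=sE_k+(c/t)F_k$. Since $1/s>t/c$, the bound in (4) becomes $s+tc$. Cauchy–Schwarz gives $P_k\le(s+tc)D$ there, that is,
$$1-P_k\ge(c-ts)\Bigl(cE_k-\frac st\,F_k\Bigr).$$
This also holds on the kernel of $E_k+F_k$, where the right side vanishes. Now sum over $k$, using $\sum_kE_k=1-G_K$ and $\sum_kF_k\le t^2(1-G_K)$. The result is the lower bound $(c-ts)^2(1-G_K)$.

Finally, the function $u\mapsto\sqrt{1-u^2}-tu$ is strictly concave and agrees with $1-u\sqrt\ell$ at $u=0$ and $u=1/\sqrt\ell$. Hence $c-ts>1-s\sqrt\ell>0$. ∎

For a frustration-free system covered by regions $X_1,\dots,X_K$, take $P_k$ and $G_k$ to be the ground state projections of $X_k$ and $X_1\cup\dots\cup X_k$. The commutation hypothesis holds whenever $X_j\cap X_k=\emptyset$ for $k-j\ge\ell$, for the same two reasons as in Section 2.
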